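\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PMZ}{\{-1,0,+1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\flag}{\mathbf{F}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Def}[1]{\textbf{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Kalai's $3^d$ conjecture, mirrors and chains]
{Kalai's $3^d$ conjecture for polytopes with $d$ independent mirrors, and chains of faces in locally anti-blocking polytopes}
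\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured that a centrally symmetric $d$-polytope has at least $3^d$ non-empty faces. Sanyal and Winter proved this bound, and determined the minimizers, for unconditional and for locally anti-blocking polytopes. We strengthen both results. First, the conjecture holds for every centrally symmetric polytope with $d$ linearly independent mirrors, at arbitrary angles. Second, for every $j$, a proper locally anti-blocking polytope has at least as many chains of $j$ proper faces as the cube. In both theorems equality characterizes Hanner polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a convex polytope with the origin in its interior, and let $s(P)$ count its non-empty faces, including $P$ itself. We call $P$ \Def{centrally symmetric} if $P=-P$. The cube $C_d=[-1,1]^d$ has $s(C_d)=3^d$. So does every \Def{Hanner polytope}, that is, every polytope built from centered segments by Cartesian products, direct sums and linear isomorphisms. Kalai \cite{Kalai} predicted that this value cannot be undercut.

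\begin{conjecture}[$3^d$ conjecture]\label{conj:kalai}
If $P$ is a centrally symmetric $d$-polytope, then $s(P)\ge 3^d$.
\end{conjecture}

This is known for simple and simplicial polytopes \cite{Stanley}, for Hansen polytopes of split graphs \cite{FHSZ}, for $d\le4$ \cite{SWZ} and, since recently, for $d=5$ \cite{DeLoera,Kitamura}. For general $P$, Bondarenko and Poliakova \cite{BP} proved $s(P)>2.01^d$ and announced $s(P)\ge 2.4^d$.

A \Def{mirror} of $P$ is a linear hyperplane such that the reflection in it preserves $P$. If all coordinate hyperplanes are mirrors, then $P$ is \Def{unconditional}. If $P$ is merely mapped into itself by the orthogonal projection onto each coordinate hyperplane, then it is \Def{locally anti-blocking}; the adjective \Def{proper} records our standing assumption on the origin. Sanyal and Winter \cite{SW} proved $s(P)\ge3^d$ for both classes and identified the minimizers. The unconditional inequality was obtained independently by Chambers and Portnoy \cite{CP}, and Sanyal \cite{Sanyal} has extended it to lattices with $d$ commuting involutions.

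In all of these results the reflections or projections commute. Our first theorem removes this restriction for reflections.

\begin{theorem}\label{thm:mirrors}
Let $P\subset\RR^d$ be a centrally symmetric polytope having $d$ mirrors with linearly independent normals. Then $s(P)\ge3^d$, with equality if and only if $P$ is a Hanner polytope.
\end{theorem}

Equivalently, $P$ may be invariant under any finite reflection group of rank $d$. This is the class in which Barthe and Fradelizi \cite{BF} studied Mahler's problem. The regular simplex shows that the mirrors alone do not give the bound, so central symmetry has to enter the proof as a separate ingredient.

Our second theorem strengthens the conclusion in the locally anti-blocking case. A face is \Def{proper} if it is neither empty nor $P$. Let $c_j(P)$ be the number of chains $F_1\subsetneq\dots\subsetneq F_j$ of proper faces, with $c_0(P)=1$. These are the face numbers of the barycentric subdivision of $\partial P$. In particular $c_1(P)=s(P)-1$, and $c_d(P)$ counts the maximal chains, or \Def{flags}. As in \cite{SW}, a locally anti-blocking polytope with the face lattice of a Hanner polytope is called a \Def{generalized Hanner polytope}.

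\begin{theorem}\label{thm:chains}
Let $P\subset\RR^d$ be a proper locally anti-blocking polytope. Then
\[
c_j(P)\ \ge\ c_j(C_d)\ =\ \sum_{i=0}^j(-1)^{j-i}\binom ji(2i+1)^d\qquad\text{for all }1\le j\le d.
\]
For each such $j$, equality holds if and only if $P$ is a generalized Hanner polytope.
\end{theorem}

The case $j=1$ is the main theorem of \cite{SW}. The case $j=d$ is Kalai's flag conjecture for this class, proved by Chor \cite{Chor} after Faifman, Vernicos and Walsh \cite{FVW} had obtained the unconditional inequality. For centrally symmetric polytopes the flag bound also follows from Winter's inequality \cite{Winter} and the announced proof of Mahler's conjecture \cite{OpenAI}. To our knowledge the statement for general $j$ is new.

Both proofs attach a sign vector to each face, an idea already present in \cite{CP,SW}. We extend this assignment linearly over the barycentric subdivision and compute the degree of the resulting map. For Theorem~\ref{thm:mirrors} the signs compare the coordinates of a point with their median. For Theorem~\ref{thm:chains} we show in addition that the map never reverses orientation. The two inequalities do not depend on \cite{SW}. The two equality statements are reduced to the classification given there.

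\begin{remark}[Symmetric groups]\label{rem:slice}
The slice $H_n:=\{x\in C_n: x_1+\dots+x_n=0\}$ is invariant under the symmetric group $S_n$. For the reflection group $S_{n_1}\times\dots\times S_{n_m}$ we actually prove the sharp bound $s(P)\ge s(H_{n_1}\times\dots\times H_{n_m})$. For $S_{d+1}$ this is $(1-o(1))\,3^{d+1}$.
\end{remark}

\subsection{Overview}
Section~\ref{sec:basic} introduces the sign of a face. Theorem~\ref{thm:mirrors} is proved in Sections~\ref{sec:mirrors} and~\ref{sec:mirrors-min}, and Theorem~\ref{thm:chains} in Sections~\ref{sec:chains} and~\ref{sec:chains-min}. We do not settle Conjecture~\ref{conj:kalai} in general; Section~\ref{sec:open} says where the method stops.

\section{Basic facts about walls and mirrors}\label{sec:basic}

For a non-empty face $F$ let $L(F):=\Span(F-F)$, and let $N(F)$ be its cone of outer normals, so that $\Span N(F)=L(F)^\perp$. If $F$ is proper, let $b_F$ be the average of its vertices, and put $b_P:=0$.

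A hyperplane $r^\perp$ is a \Def{wall} of $P$ if the orthogonal projection onto it maps $P$ into $P$. Mirrors are walls by convexity. The coordinate hyperplanes of a locally anti-blocking polytope are walls by definition.

\begin{lemma}\label{lem:types}
Let $r^\perp$ be a wall. Each non-empty face $F$ is of exactly one of three types:
\begin{enumerate}
\item \Def{flat}: $F\subset r^\perp$;
\item \Def{upright}: $N(F)\subset r^\perp$, or equivalently $r\in L(F)$;
\item \Def{signed}: for some $\epsilon=\pm1$, the functional $\epsilon\ip{r,\cdot}$ is positive on both $\relint F$ and $\relint N(F)$.
\end{enumerate}
In an increasing chain the flat faces come first and the upright faces last, and all signed faces have the same $\epsilon$.
\end{lemma}

\begin{proof}
Let $x\in F$ and $u\in N(F)$, and let $x'\in P$ be the projection of $x$ onto $r^\perp$. The inequality $\ip{u,x-x'}\ge0$ reads $\ip{r,x}\ip{r,u}\ge0$. Suppose that $\ip{r,\cdot}$ vanishes identically on neither $F$ nor $N(F)$. It then has the same weak sign on both sets, and this sign is strict on their relative interiors. A flat face is not upright, because $L(F)\subset r^\perp$. For the last sentence, subfaces of flat faces are flat, faces containing an upright face are upright, and a signed face lies in a closed halfspace of $r^\perp$.
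\end{proof}

We set $\sgn_r(F):=\epsilon$ if $F$ is signed, and $\sgn_r(F):=0$ otherwise.

\begin{lemma}\label{lem:constant}
Let $r^\perp$ be a wall. Consider a flag that starts at the vertex $v$ and ends at the facet $A$ with outer normal $u$. Then $\sgn_r(A)=\sign\ip{r,u}$. If $\ip{r,v}\ip{r,u}\ne0$, then $\sgn_r$ is constant and non-zero on the flag.
\end{lemma}

\begin{proof}
A facet is never flat, since $0$ is an interior point. This gives the first claim. In the second, $v$ is not flat and $A$ is not upright, so Lemma~\ref{lem:types} applies.
\end{proof}

\begin{lemma}\label{lem:symmetry}\
\begin{enumerate}
\item If $r^\perp$ is a mirror, then $\sgn_r(F)=\sign\ip{r,b_F}$.
\item Let $\Gamma$ be a group of orthogonal symmetries of $P$ with fixed space $E$. Then $P\cap E$ is the orthogonal projection of $P$ onto $E$. Its non-empty faces correspond bijectively to the non-empty $\Gamma$-invariant faces of $P$.
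\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only upright faces need an argument. For these the reflection fixes $N(F)$ pointwise, so it preserves $F$ and fixes $b_F$.

(2) The projection is the average over $\Gamma$. Faces of $P\cap E$ correspond to faces of $P$ whose relative interior meets $E$. Such a face is invariant. Conversely, an invariant face $F$ has $b_F\in E$.
\end{proof}

Given an assignment $F\mapsto\sigma(F)\in\PMZ^n$ on the non-empty faces, its \Def{sign map} is the continuous map $\Phi\colon P\to C_n$ that sends $b_F$ to $\sigma(F)$ and is affine on each simplex of the barycentric subdivision with vertices $b_F$.

Finally, we record the classification of Sanyal and Winter. A \Def{cograph} is a graph built from single vertices by disjoint unions and joins.

\begin{theorem}[{\cite[Section 4]{SW}}]\label{thm:SW}
Let $Q\subset\RR^m$ be proper locally anti-blocking with $s(Q)=3^m$, and let $Q_i:=Q\cap\RR e_i$. Then $Q$ is a generalized Hanner polytope. Each section $Q\cap\Span\{e_i,e_j\}$ is either the product or the direct sum of $Q_i$ and $Q_j$. The pairs of the first kind are the edges of a cograph, and $\prod_{i\in J}Q_i\subseteq Q$ for each clique $J$ of this graph.
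\end{theorem}

\section{The inequality part of Theorem~\ref{thm:mirrors}}\label{sec:mirrors}

Let $P$ be as in Theorem~\ref{thm:mirrors}. Its mirrors generate a finite reflection group of rank $d$.

\subsection{Choosing the group}
We use the classification of finite reflection groups \cite{Humphreys}. Every involution in such a group is a product of reflections in pairwise orthogonal roots. Hence an irreducible group of rank $k$ that contains $-\mathrm{id}$ has a reflection subgroup $A_1^k$. The other irreducible groups are $A_k$ with $k\ge2$, the groups $D_{2k+1}\supseteq A_3\times A_1^{2k-2}$ and $E_6\supset A_5\times A_1$, and the dihedral groups $I_2(p)$ with $p\ge5$ odd.

After passing to a subgroup we therefore have an orthogonal decomposition and a group of symmetries
\[
\RR^d=V_1\oplus\dots\oplus V_m,\qquad W=W_1\times\dots\times W_m,
\]
in which each factor is of one of two kinds:
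\begin{itemize}
\item a \Def{symmetric factor}: $W_i=S_n$ permutes the coordinates of $V_i=\{x\in\RR^n:\sum_l x_l=0\}$, where $n=n_i\ge2$;
\item a \Def{dihedral factor}: $W_i=I_2(p)$ acts on $V_i=\RR^2$, where $p\ge5$.
\end{itemize}
Chambers of $W$ are taken to be closed. In a symmetric factor, a chamber is given by an ordering of the coordinates.

\subsection{Median coordinates}
Let $\med(x)$ be the median of the entries of $x\in\RR^n$; for even $n$ this is the mean of the two middle entries. On a symmetric factor define
\[
\psi_i(x):=x-\med(x)\one,\qquad M_i:=\{z\in\RR^n:\med(z)=0\}.
\]
On a dihedral factor fix two mirrors $r^\perp$ and $r'^\perp$ at angle $2\pi/p$, and define
\[
\psi_i(x):=(\ip{r,x},\ip{r',x}),\qquad M_i:=\RR^2.
\]
No chamber of $I_2(p)$ meets both of these mirrors outside the origin.

The product $\psi$ of these maps is an odd, positively homogeneous homeomorphism from $\RR^d$ onto $M:=M_1\times\dots\times M_m\subseteq\RR^\nu$, where $\nu$ is the total number of coordinates. Let $\Phi$ be the sign map of the assignment
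\[
\sigma(F):=\sign\psi(b_F)\in\PMZ^\nu .
\]
It is odd because $P=-P$.

\begin{lemma}\label{lem:chamber}
The points $b_F$ of a chain of faces lie in a common chamber, and their sign vectors $\sigma(F)$ lie in a common closed orthant. Moreover, $\Phi(P)\subseteq M$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:types} and~\ref{lem:symmetry}(1), no mirror strictly separates two of the points. So any chamber containing their sum contains them all. The other claims can be checked factor by factor, and are clear for dihedral factors. In a symmetric factor we may assume that the chamber is $x_1\ge\dots\ge x_n$. Its image under $\psi_i$ is
\[
\{z: z_1\ge\dots\ge z_n,\ z_{\lceil n/2\rceil}+z_{\lfloor n/2\rfloor+1}=0\}\subseteq M_i .
\]
This set is convex, lies in a closed orthant, and is closed under $z\mapsto\sign z$.
\end{proof}

To control $\Phi$ on the boundary we need an elementary inequality. Write $x^\rev$ for the vector $x$ with its entries in reverse order.

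\begin{lemma}\label{lem:reverse}
Let $u,v\in\RR^n$ be non-zero, weakly decreasing and of sum zero. Put $t:=\lfloor n/2\rfloor+1$ and $t':=\lceil n/2\rceil$. If
\[
(u_1-u_t)(v_1-v_t)=0\quad\text{and}\quad(u_{t'}-u_n)(v_{t'}-v_n)=0,
\]
then $\ip{u,v}+\ip{u,v^\rev}<0$.
\end{lemma}

\begin{proof}
Since $t'\le t$ and neither vector is constant, the two vanishing factors belong to different vectors. The statement is symmetric in $u$ and $v$, so assume $u_1=u_t$ and $v_{t'}=v_n$. The vectors
\[
y:=v-v_n\one\quad\text{and}\quad z:=u_1\one-u^\rev
\]
are non-zero, non-negative and weakly decreasing. Both are supported on the first $a:=\lceil n/2\rceil-1$ coordinates, so $1\le a<n/2$ and $\ip{z,y^\rev}=0$. Let $Y,Z>0$ be their coordinate sums. Then $v=y-\frac Yn\one$ and $u^\rev=\frac Zn\one-z$, which gives
\[
\ip{u,v}=\frac{YZ}n-\ip{z,y^\rev}=\frac{YZ}n,\qquad
\ip{u,v^\rev}=\frac{YZ}n-\ip{z,y}.
\]
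By Chebyshev's sum inequality, $\ip{z,y}\ge YZ/a>2YZ/n$.
\end{proof}

The next proposition is the step that fails for the regular simplex.

\begin{proposition}\label{prop:boundary}
$\Phi(\partial P)\subseteq\partial C_\nu$.
\end{proposition}

\begin{proof}
We must show that on each flag some coordinate of $\sigma$ is constant and non-zero. Suppose that a flag has no such coordinate. Let $v$ be its vertex and let $\ip{u,x}\le1$ define its facet, so that $\ip{u,v}=1$. Choose a chamber containing the points $b_F$ of the flag. It contains $v$, and by Lemmas~\ref{lem:constant} and~\ref{lem:symmetry}(1) it contains $u$.

Write $u^i,v^i$ for the components in $V_i$. Let $I$ be the set of indices for which both are non-zero. It is non-empty because $\ip{u,v}=1$. Fix $i\in I$.

If $V_i$ were dihedral, one of its two chosen mirrors would contain neither $u^i$ nor $v^i$. Lemma~\ref{lem:constant} would then give a constant non-zero coordinate. So $V_i$ is symmetric, and we number its coordinates so that the chamber is $x_1\ge\dots\ge x_n$. On this chamber
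\[
\sign(x_1-\med x)=\sign(x_1-x_t),\qquad \sign(x_n-\med x)=\sign(x_n-x_{t'}).
\]
Thus, along the flag, $\sgn_{e_1-e_t}$ and $\sgn_{e_n-e_{t'}}$ are coordinates of $\sigma$. Neither is constant and non-zero, so by Lemma~\ref{lem:constant} the pair $u^i,v^i$ satisfies the hypothesis of Lemma~\ref{lem:reverse}.

Let $w\in W$ reverse the coordinates in every $V_i$ with $i\in I$. Summing over $I$ gives $\ip{u,v}+\ip{u,wv}<0$, that is, $\ip{u,-wv}>1$. But $-wv\in P$ by central symmetry, a contradiction.
\end{proof}

\begin{proposition}\label{prop:onto}
Every $z\in M\cap\PMZ^\nu$ equals $\sigma(F)$ for some non-empty face $F$.
\end{proposition}

\begin{proof}
The map $\psi^{-1}$ followed by a radial rescaling is an odd homeomorphism from $M\cap C_\nu$ to the $d$-ball, and it takes $M\cap\partial C_\nu$ to the boundary sphere. By Lemma~\ref{lem:chamber} and Proposition~\ref{prop:boundary}, $\Phi$ is therefore an odd map between $d$-balls that takes boundary to boundary. Its boundary restriction has odd degree by Borsuk's theorem, so $\Phi(P)=M\cap C_\nu$.

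Consequently $z$ is a convex combination, with positive coefficients, of the sign vectors of a chain. Where $z$ has an entry $\pm1$, all these vectors share that entry. Where $z$ has an entry $0$, they all vanish, because they lie in a common closed orthant. Hence each of them equals $z$.
\end{proof}

It remains to count. A dihedral factor contributes $9=3^{\dim V_i}$ sign vectors. A symmetric factor contributes the number $h_n$ of vectors in $\PMZ^n$ with median zero. These are the vectors in which $+1$ and $-1$ both occur fewer than $n/2$ times, or both exactly $n/2$ times. They index the faces of $C_n$ whose relative interior meets the hyperplane $\sum_l x_l=0$. Hence $h_n=s(H_n)$, which justifies Remark~\ref{rem:slice}.

\begin{lemma}\label{lem:count}
For $n\ge2$ we have $h_n\ge3^{n-1}$, and the inequality is strict unless $n\in\{2,4\}$.
\end{lemma}

\begin{proof}
Permuting the values $-1,0,+1$ cyclically splits $\PMZ^n$ into $3^{n-1}$ orbits. In each orbit pick a vector in which $0$ is a most frequent value. Its median is zero unless two values occur $n/2$ times each. In that case the member of the orbit without zeros has median zero. For $n\notin\{2,4\}$ there is an orbit in which all three frequencies are below $n/2$, and it contributes three vectors.
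\end{proof}

Proposition~\ref{prop:onto} and Lemma~\ref{lem:count} give $s(P)\ge|M\cap\PMZ^\nu|\ge3^d$.

\section{The minimizer part of Theorem~\ref{thm:mirrors}}\label{sec:mirrors-min}

Keep the notation of Section~\ref{sec:mirrors} and assume $s(P)=3^d$. Then $\sigma$ is a bijection onto $M\cap\PMZ^\nu$, and every symmetric factor has $n\in\{2,4\}$.

Put $P_i:=P\cap V_i$. By Lemma~\ref{lem:symmetry}(2), its faces correspond to the faces $F$ of $P$ with $b_F\in V_i$. For a dihedral factor there are at most $9$ of these, whereas a polygon invariant under $I_2(p)$ has at least $2p+1\ge11$ non-empty faces. So all factors are symmetric. The bijection $\sigma$ is then equivariant for $W\times\{\pm\mathrm{id}\}$, and each face has the same stabilizer as its sign vector.

An \Def{axis} of $V_i$ is a line spanned by a vector with exactly two distinct entries. It is the fixed space in $V_i$ of a subgroup $S_a\times S_{n-a}$. For $n\in\{2,4\}$, such a subgroup fixes exactly three sign vectors of median zero. Up to the order of the coordinates, they are the multiples of $(1,-1)$, of $(1,1,-1,-1)$, or of $(1,0,0,0)$ by $-1,0,+1$.

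\begin{lemma}\label{lem:factors}
Each $P_i$ is a segment, a cube or an octahedron, and its vertices lie on axes.
\end{lemma}

\begin{proof}
This is clear for $n=2$. For $n=4$ the proper faces of $P_i$ form three orbits under $S_4\times\{\pm\mathrm{id}\}$, necessarily one in each dimension. They have sizes $6$, $8$ and $12$, and are represented by $(1,1,-1,-1)$, $(1,0,0,0)$ and $(1,0,0,-1)$. By Euler's relation the last orbit consists of the edges. So a vertex is fixed by $S_2\times S_2$ or by $S_1\times S_3$. The vertex set is therefore the orbit of a multiple of $(1,1,-1,-1)$ or of $(3,-1,-1,-1)$. These orbits span an octahedron and a cube.
\end{proof}

Choose an axis $\ell_i$ in every $V_i$ and let $Q:=P\cap(\ell_1\oplus\dots\oplus\ell_m)$. By Lemma~\ref{lem:symmetry}(2) and the count above, $s(Q)=3^m$. Averaging over $W_i$ deletes the component in $\ell_i$ and keeps the others, so $Q$ is proper locally anti-blocking. Theorem~\ref{thm:SW} provides a cograph $G$ on $\{1,\dots,m\}$.

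\begin{lemma}\label{lem:graph}
The graph $G$ does not depend on the choice of axes.
\end{lemma}

\begin{proof}
Fix $i\ne j$. Let $q$ be an endpoint of $P\cap\ell_j$, and let $F$ be the face of $P$ with $q\in\relint F$. The quadrilateral $P\cap(\ell_i\oplus\ell_j)$ is a product exactly if $\ell_i\subseteq L(F)$. The group $W_i$ fixes $q$ and hence preserves $L(F)\cap V_i$. By irreducibility this space is $0$ or $V_i$. So adjacency of $i$ and $j$ does not depend on $\ell_i$, and by symmetry it does not depend on $\ell_j$.
\end{proof}

Assemble $P_1,\dots,P_m$ along the recursive construction of $G$, taking a product for each join and a direct sum for each disjoint union. By Lemma~\ref{lem:factors} the result is a Hanner polytope $H$. Induction along the construction gives
\[
H=\conv\bigcup_{J\text{ clique}}\ \prod_{i\in J}P_i,\qquad
H^\circ=\conv\bigcup_{J\text{ stable}}\ \prod_{i\in J}P_i^\circ ,
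\]
where $P_i^\circ$ is the polar taken in $V_i$.

Given a clique $J$ and vertices $v_i$ of $P_i$ for $i\in J$, choose the axes to pass through these vertices. Lemma~\ref{lem:graph} and Theorem~\ref{thm:SW} give $\sum_{i\in J}v_i\in Q\subseteq P$. Hence $H\subseteq P$.

The polar $P^\circ$ is also a $W$-invariant centrally symmetric minimizer. By Lemma~\ref{lem:symmetry}(2), its sections with fixed spaces are polar to those of $P$. So its factors are the $P_i^\circ$, and its graph is the complement of $G$. The same argument yields $H^\circ\subseteq P^\circ$. Therefore $P=H$, which completes the proof of Theorem~\ref{thm:mirrors}.

\section{The inequality part of Theorem~\ref{thm:chains}}\label{sec:chains}

For any $d$-polytope, the number of weak chains $F_1\subseteq\dots\subseteq F_k$ of non-empty faces is
\[
Z_k(P)=\sum_{j=0}^d c_j(P)\binom kj .
\]
By its definition $Z_k$ is multiplicative under products, and by this formula it is invariant under polarity. For a segment it equals $2k+1$. Hence $Z_k=(2k+1)^d$ for every Hanner polytope. By binomial inversion, all generalized Hanner polytopes have the values $c_j$ stated in Theorem~\ref{thm:chains}.

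From now on $P$ is proper locally anti-blocking, and $\Phi\colon P\to C_d$ is the sign map of
\[
\sigma(F):=\big(\sgn_{e_1}(F),\dots,\sgn_{e_d}(F)\big).
\]
Note that $\sigma(P)=0$.

\begin{lemma}\label{lem:degree}
$\Phi$ maps $\partial P$ to $\partial C_d$ with degree one.
\end{lemma}

\begin{proof}
Take a flag with vertex $v$ and outer facet normal $u$. Since $\ip{u,v}>0$, some $u_iv_i$ is non-zero. By Lemma~\ref{lem:constant}, $\sigma_i$ has a constant value $\epsilon\ne0$ on the flag. Every point $x$ of the corresponding simplex of $\partial P$ then has $\Phi(x)_i=\epsilon$ and $\epsilon x_i>0$. So $\Phi(x)\in\partial C_d$, and the linear homotopy from $\Phi|_{\partial P}$ to the inclusion avoids the origin.
\end{proof}

\subsection{Orientation}
Let $\flag=(F_0\subset\dots\subset F_{d-1})$ be a flag and put $F_d:=P$. Let $B$ and $S$ be the square matrices, with rows and columns indexed by $0,\dots,d$, whose $j$-th columns are $(1,b_{F_j})$ and $(1,\sigma(F_j))$, respectively. The matrix $B$ is invertible.

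\begin{proposition}\label{prop:orientation}
If $\det S\ne0$, then $\det S=\sign(\det B)$.
\end{proposition}

\begin{proof}
No row of $S$ is zero. By Lemma~\ref{lem:types}, for each $i\ge1$ there are $0\le\alpha_i<\beta_i\le d$ and $\epsilon_i=\pm1$ such that, with respect to $e_i$, the face $F_j$ is flat for $j<\alpha_i$, has sign $\epsilon_i$ for $\alpha_i\le j<\beta_i$, and is upright for $j\ge\beta_i$. Up to the signs of its rows, $S$ is thus a $0/1$-matrix with consecutive ones in each row. Such matrices are totally unimodular \cite[Chapter 19]{Schrijver}, so $\det S=\pm1$.

Let $A:=B^{-\top}$. We claim that for $i\ge1$
\begin{equation}\label{eq:leading}
\begin{aligned}
B_{ij}&=0\ \text{ for }j<\alpha_i,&\qquad \epsilon_iB_{i\alpha_i}&>0,\\
A_{ij}&=0\ \text{ for }j>\beta_i,&\qquad \epsilon_iA_{i\beta_i}&<0.
\end{aligned}
\end{equation}
The first line follows from the types of the faces. For the second, write $\beta=\beta_i$ and note that
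\[
(0,e_i)=\sum_j A_{ij}\,(1,b_{F_j}).
\]
Since $e_i\in L(F_\beta)$, and $b_{F_0},\dots,b_{F_\beta}$ affinely span $F_\beta$, only indices $j\le\beta$ occur. Pick $u\in\relint N(F_{\beta-1})$ and let $h$ be the maximum of $\ip{u,\cdot}$ on $P$. The functional $(x_0,x)\mapsto hx_0-\ip{u,x}$ vanishes on the columns $j<\beta$ of $B$ and is positive on column $\beta$. On $(0,e_i)$ it takes the value $-u_i$, whose sign is $-\epsilon_i$. This proves \eqref{eq:leading}. Row $0$ of $B$ is $(1,\dots,1)$, and row $0$ of $A$ is $(0,\dots,0,1)$ because $b_P=0$.

For $t>0$ let $B_t:=B\diag(1,t,\dots,t^d)$, so that $B_t^{-\top}=A\diag(1,t^{-1},\dots,t^{-d})$. Choose positive diagonal matrices $D_t$ and $D'_t$ such that the first non-zero entry in each row of $D_tB_t$, and the last non-zero entry in each row of $D'_tB_t^{-\top}$, has absolute value one. Put
\[
R_t:=D_tB_t+D'_tB_t^{-\top}=D'_t\,\big((D'_t)^{-1}D_t+(B_tB_t^\top)^{-1}\big)\,B_t .
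\]
The middle factor is positive definite. Hence $\det R_t$ has the sign of $\det B$.

Let $\delta_0,\dots,\delta_d$ be the unit row vectors. By \eqref{eq:leading}, as $t\to0$ the matrix $R_t$ converges to the matrix $R$ whose row $0$ is $\delta_0+\delta_d$ and whose row $i\ge1$ is $\epsilon_i(\delta_{\alpha_i}-\delta_{\beta_i})$. Replace each column of $R$ by its sum with all preceding columns. This preserves the determinant and produces $S$, except that the last column is $(2,0,\dots,0)$ instead of $(1,0,\dots,0)$. So $2\det S=\lim_{t\to0}\det R_t$, and the claim follows.
\end{proof}

Call $\flag$ \Def{non-degenerate} if $\det S\ne0$. In that case
\[
\Delta(\flag):=\conv\{0,\sigma(F_0),\dots,\sigma(F_{d-1})\}
\]
is a unimodular simplex. By Lemma~\ref{lem:degree}, the preimages under $\Phi$ of a generic point of $C_d$ have signed count one. By Proposition~\ref{prop:orientation} all signs are positive, so there is exactly one preimage. Thus the simplices $\Delta(\flag)$ of the non-degenerate flags cover $C_d$, and different flags give disjoint interiors.

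\subsection{Special chains}
The simplices $\Delta(\flag)$ need not meet face to face, so we make them half-open, as in \cite{KV}. Fix a point $q$ in the interior of $C_d$ that lies on none of their facet hyperplanes. Let $\Delta'(\flag)$ be the set of $x$ such that $x+\eta(q-x)$ is interior to $\Delta(\flag)$ for all small $\eta>0$. For small $\eta$ these points avoid all facet hyperplanes, so the sets $\Delta'(\flag)$ partition $C_d$.

Let $\rho(\flag)$ be the set of $F\in\flag$ for which the barycentric coordinate of $q$ at the vertex $\sigma(F)$ of $\Delta(\flag)$ is negative. The coordinate of $q$ at the vertex $0$ is positive, because the opposite facet lies in $\partial C_d$. Hence $\Delta'(\flag)$ consists of the points of $\Delta(\flag)$ whose coordinates indexed by $\rho(\flag)$ are positive. It is the disjoint union of the non-empty sets
\[
\Delta_\tau:=\Big\{\sum_{F\in\tau}\lambda_F\,\sigma(F):\ \lambda_F>0,\ \sum_{F\in\tau}\lambda_F\le1\Big\},
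\qquad \rho(\flag)\subseteq\tau\subseteq\flag .
\]
We call the chains $\tau$ that occur here \Def{special}. The set $\Delta_\tau$ depends only on $\tau$, so no special chain arises from two different flags.

By unimodularity, $k\Delta_\tau$ contains exactly $\binom k{|\tau|}$ lattice points. Counting the lattice points of $kC_d$ gives
\[
\sum_{\tau\text{ special}}\binom k{|\tau|}=(2k+1)^d=\sum_{j=0}^dc_j(C_d)\binom kj\qquad\text{for all }k\ge1 .
\]
The polynomials $\binom kj$ are linearly independent. So $P$ has exactly $c_j(C_d)$ special chains of size $j$, and $c_j(P)\ge c_j(C_d)$.

\section{The minimizer part of Theorem~\ref{thm:chains}}\label{sec:chains-min}

Suppose that $c_j(P)=c_j(C_d)$ for one $j$ with $1\le j\le d$. By Theorem~\ref{thm:SW} it suffices to show $s(P)=3^d$, so we may assume $j\ge2$. Every chain of size $j$ is special, and its sign vectors are therefore linearly independent. Any one or two comparable proper faces lie in such a chain. Hence distinct comparable non-empty faces have distinct sign vectors. The following lemma then gives $s(P)\le3^d$ and finishes the proof. It uses the concave functions introduced in \cite{SW}.

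\begin{lemma}
If $\sigma$ is injective on every chain of non-empty faces, then it is injective.
\end{lemma}

\begin{proof}
Only $P$ has sign vector $0$. Let $F$ be a proper face with $\sigma(F)=z$. Let $J$ be the support of $z$, let $\pi$ be the projection onto the coordinates in $J$, and put $O:=\{x:\sign x=z\}$. We first observe:
\begin{itemize}
\item[$(*)$] $F\cap O\subseteq\relint F$ and $N(F)\cap O\subseteq\relint N(F)$.
\end{itemize}
Indeed, suppose that $O$ meets $\relint G$ for a face $G\subseteq F$, or meets $\relint N(G)$ for a face $G\supseteq F$. For $i\notin J$ the face $G$ cannot be signed. For $i\in J$ it is neither flat nor upright: the point of $O$ excludes one type and the comparison with $F$ excludes the other. So $\sigma(G)=z$, and $G=F$ by hypothesis.

For $i\notin J$ the face $F$ is flat or upright. Hence $\pi$ maps $F$ into its affine hull as well as into $P$, and so $\pi(F)\subseteq F$. It follows that $\pi(L(F))\subseteq L(F)$. It also follows that $\pi(N(F))\subseteq N(F)$, because $\ip{\pi u,x}=\ip{u,\pi x}$. Applying $\pi$ to relative interior points shows that both intersections in $(*)$ are non-empty.

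The function $f(x):=\sum_{i\in J}\log(z_ix_i)$ is strictly concave on $O$. It tends to $-\infty$ at the relative boundary of $O$, so it attains its maximum over $F\cap O$ at some point $p$. By $(*)$ we have $p\in\relint F$. Let $g:=\sum_{i\in J}p_i^{-1}e_i\in O$ be the gradient of $f$ at $p$. For $y\in L(F)$ we can move from $p$ in both directions $\pm\pi y$ within $F\cap O$, so $\ip{g,y}=\ip{g,\pi y}=0$. Thus $g\in\Span N(F)$.

The segment from a point of $N(F)\cap O$ to $g$ lies in $O\cap\Span N(F)$. By $(*)$ it never meets the relative boundary of $N(F)$, so $g\in N(F)$. By concavity, $p$ is then the unique maximizer of $f$ on all of $P\cap O$. So $z$ determines $p$, and $p$ determines $F$.
\end{proof}

\section{Open questions}\label{sec:open}

\subsection{Fewer walls}
Our arguments need enough walls to give every flag a constant non-zero sign. A general centrally symmetric polytope has no walls at all, and we do not know how to manage even with $d-1$ of them. That case includes the Hansen polytopes of all perfect graphs, some of which have only $3^d+16$ non-empty faces \cite{FHSZ}. We also do not know whether ``mirrors'' can be replaced by ``walls'' in Theorem~\ref{thm:mirrors}.

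\subsection{The chain conjecture}
Theorem~\ref{thm:chains} suggests a common extension of the $3^d$ conjecture and the flag conjecture.

\begin{conjecture}
Every centrally symmetric $d$-polytope satisfies $c_j(P)\ge c_j(C_d)$ for all $1\le j\le d$.
\end{conjecture}

For simplicial polytopes each $c_j$ is a non-negative combination of the face numbers. The conjecture therefore holds for them by Stanley's bounds \cite{Stanley}, and for simple polytopes by polarity.

\end{document}
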